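\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[pdfborder={0 0 .1}]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sech}{sech}

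\begin{document}

\title[The optimal decay rate of the mix norm]{The optimal decay rate of the mix norm of passive scalars advected by enstrophy-constrained flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a passive scalar $\theta$ be stirred on the two dimensional torus by an incompressible flow with $\norm{\grad u}_{L^2}\leq F$. The mix norm $\norm{\theta(t)}_{H^{-1}}$ can decay exponentially and no faster. We find the best rate. For time periodic flows, and more generally for flows that do not send their enstrophy to arbitrarily small scales, the supremum of the decay rates is exactly $F/(2\sqrt a)$, where $a$ is the area occupied by the initial data. Thus a flow can fold the fluid while wasting an arbitrarily small part of its strain. We also solve an unrestricted version of the problem: among all smooth flows, the least value of $\int\norm{\grad u}_{L^2}\,dt$ needed to spread every square of an $n\times n$ grid over the whole grid is $(4+o(1))\log n$. The main idea is an iterated lamination under which the deformations of most fluid elements follow geodesics of the hyperbolic plane.
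\end{abstract}

\maketitle

\section{Introduction}

Stirring mixes a tracer by stretching and folding it, and both operations take effort. In this paper we determine how much mixing a given effort can buy when effort is measured by enstrophy. The tracer is a mean zero passive scalar on the torus $\T^2$, and solves
\begin{equation}\label{eqTransport}
\partial_t\theta+u\cdot\grad\theta=0,\qquad \theta(0)=\theta_0 .
\end{equation}
We fix $F>0$ and call $u\in L^\infty_tH^1_x$ \emph{admissible} if it is divergence free and $\norm{\grad u(t)}_{L^2}\leq F$ for almost every $t$. Such a field has a unique measure preserving flow $X_t$, and $\theta(t)=\theta_0\circ X_t^{-1}$ \cite{DL}. Lin, Thiffeault and Doering \cite{LTD} asked how fast an admissible field can make the mix norm $\norm{\theta(t)}_{H^{-1}}$ decay, and which fields do best.

The form of the answer is known. Iyer, Kiselev and Xu \cite{IKX} and Seis \cite{Seis} showed that the decay is at most exponential, building on estimates of Crippa and De Lellis \cite{CDL}; see also \cite{Leger}. Exponential decay was achieved in \cite{ACM,YZ}, and by a single flow for all regular data in \cite{EZ,BBPS,BCG,ELM}. The corresponding lower bound for $\norm{\grad u}_{L^1}$, conjectured by Bressan \cite{Bressan}, was recently disproved \cite{BC}.

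These results locate the optimal rate only up to unspecified factors. For instance, the rate in the bound of \cite{IKX} is $cF/m(A)^{1/2}$, where $A$ is a super level set of $\theta_0$. The authors of \cite{IKX} leave its optimality open, and ask whether the dependence on the data must disappear at late times.

There is a natural candidate for the answer. Let $\pm s(t,x)$, with $s\geq0$, be the eigenvalues of the symmetric part of $\grad u$. Integration by parts gives
\begin{equation}\label{eqStrain}
\norm{s}_{L^2}=\tfrac12\norm{\grad u}_{L^2}.
\end{equation}
No material vector grows or shrinks at a rate above $s$, and the average of $s$ over a set of area $a$ is at most $F/(2\sqrt a)$. For time periodic flows, Bru\'e, Colombo and Johansson \cite{BCJ} made this kind of obstruction rigorous by bounding mixing rates in terms of Lyapunov exponents.

To reach the candidate rate, a flow has to be perfectly efficient in the sense of Ottino \cite{Ottino}. Its strain must have constant magnitude, and material lines must stay aligned with the stretching direction. A linear saddle on the plane does this. In a closed domain, however, the stretched fluid must be folded back, and one might expect folding to waste a fixed fraction of the strain. Our main result shows that it does not.

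Let $u_r$ be the projection of $u$ onto the Fourier modes $\abs k\leq1/r$. We say that $u$ has \emph{no cascade} if
\begin{equation}\label{eqCascade}
\lim_{r\to0}\ \limsup_{t\to\infty}\ \frac1t\int_0^t\norm{\grad(u-u_r)}_{L^2}\,dt'=0 .
\end{equation}
This holds for every time periodic admissible field, and for every field that is bounded in $H^{1+\eps}$ for some $\eps>0$.

\begin{theorem}\label{thmMain}
\begin{enumerate}
\item[(i)] Let $K\subseteq\T^2$ be compact with $m(K)>0$, and let $0<\gamma<F/(2m(K)^{1/2})$. There is a time periodic admissible field, of some period $T$, and a constant $C_\gamma$ such that
\begin{equation}\label{eqDecay}
\norm{\theta(nT)}_{H^{-1}}\leq C_\gamma\,e^{-\gamma nT}\norm{\theta_0}_{H^1}
\end{equation}
for all $n\in\mathbb N$ and all mean zero $\theta_0\in H^1$ that vanish outside $K$.
\item[(ii)] Let $u$ be admissible with no cascade, and let $\theta_0\in L^2$ be nonzero with mean zero. If $\gamma>F/(2m(\{\theta_0\neq0\})^{1/2})$, then $e^{\gamma t}\norm{\theta(t)}_{H^{-1}}\to\infty$.
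\end{enumerate}
In particular, if $0\neq\theta_0\in H^1$ has mean zero and is nonzero almost everywhere on its support, then
\begin{equation}\label{eqRate}
\sup_u\ \limsup_{t\to\infty}\ \frac{-\log\norm{\theta(t)}_{H^{-1}}}{t}=\frac{F}{2\,m(\supp\theta_0)^{1/2}},
\end{equation}
where the supremum is over the time periodic admissible fields, or over all admissible fields with no cascade.
\end{theorem}

The substance of the theorem is part (i). Part (ii) is a variant of the bounds in \cite{CDL,BCJ}, and we include its short proof. Formula \eqref{eqRate} shows that the square root dependence found in \cite{IKX} is the correct one, and that it persists for all time. For data supported in a small square, the persistence can also be seen by rescaling the flows of \cite{YZ}.

Taking $K=\T^2$ gives one flow that mixes all $H^1$ data at any prescribed rate below $F/2$. Our second result shows that $F/2$ is also the limit for flows of every kind, provided that all of the fluid is to be mixed. Say that a map $X$ \emph{scrambles} the $n\times n$ grid if
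\[
m\bigl(X(Q)\cap Q'\bigr)\leq 2\,m(Q)\,m(Q')
\]
for all squares $Q,Q'$ of the grid.

\begin{theorem}\label{thmScramble}
Let $\mathcal C(n)$ be the infimum of $\int_0^1\norm{\grad u}_{L^2}\,dt$ over all smooth divergence free fields whose time one map scrambles the $n\times n$ grid. Then
\[
\mathcal C(n)=(4+o(1))\log n\qquad\text{as }n\to\infty .
\]
\end{theorem}

In other words, creating the required entropy $2\log n$ takes time $2\log n/(F/2)$ to leading order.

For a single scalar, some hypothesis like \eqref{eqCascade} is needed. Proposition~\ref{ppnDilute} gives data that vanish nowhere and are mixed at an arbitrarily large multiple of $F$ by flows that follow the scalar to small scales. We do not know the exact optimal rate for a given scalar when such flows are allowed. We also note that the fields in part (i), like those of \cite{EZ}, are not Lipschitz, and that we prove \eqref{eqDecay} only at multiples of the period.

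\medskip

The proof of part (i) has two ingredients. The first concerns stretching. Modulo rotations, the deformation gradient of a fluid element traces a path in the hyperbolic plane. Efficient stretching follows geodesics, whereas a shear follows horocycles. Suppose that some flow moves most elements along geodesics of length $\ell'$. We run it forward and then backward while superposing a very fine zigzag shear. If the two motions are timed correctly, the elements now follow geodesics of length $\ell$, where $\cosh\ell=e^{2\ell'}$, with no further loss. Iterating from an almost motionless fluid gives geodesics of any length. Nested fine shears are familiar from laminates and convex integration \cite{BJ,MS}; here we laminate entire paths of matrices.

The second ingredient turns approximate stretching into exact mixing. We stretch, rotate small cells in the stretched picture, and undo the stretching. The result is exactly a baker's map, because the imperfections of the stretching cancel. This is the conjugation that makes large unipotent matrices short words in a linear group. The use of cell rotations to produce baker's maps comes from \cite{YZ,EZ}.

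\subsection*{Notational convention, and plan of this paper.}
We take $\T^2=\R^2/\Z^2$, with Lebesgue measure $m$, and use homogeneous Sobolev norms. Maps are identified if they agree almost everywhere. Inside $L^2$ norms, matrices are measured in the Frobenius norm; otherwise $\norm A$ is the operator norm. The letter $C$ denotes absolute constants, and subscripts record any dependence on parameters. We write $\mathcal M$ for the maximal function. It is bounded on $L^2$, and every $w\in H^1$ satisfies
\begin{equation}\label{eqMaximal}
\abs{w(x)-w(y)}\leq C\abs{x-y}\bigl(\mathcal M\abs{\grad w}(x)+\mathcal M\abs{\grad w}(y)\bigr)
\end{equation}
for all $x,y$ outside a null set (see \cite{CDL}).

Section~\ref{sxnMain} proves Theorem~\ref{thmMain} from four lemmas, which are established in Section~\ref{sxnLemmas}. Section~\ref{sxnScramble} proves Theorem~\ref{thmScramble}. Section~\ref{sxnScaling} shows that part (ii) fails without the hypothesis \eqref{eqCascade}.

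\section{Efficient Baker's Maps and the Proof of the Main Theorem}\label{sxnMain}

The \emph{cost} of a divergence free field on a bounded time interval is $\int\norm{\grad u}_{L^2}\,dt$. A map is \emph{realizable at cost $c$} if it is the final flow map of a field of cost at most $c$. Costs add under composition, and a map and its inverse have the same cost. After reparametrizing time, a map that is realizable at cost $c$ is produced by an admissible field in time $c/F$.

We first describe the maps we wish to realize. Let $\Omega\subseteq\T^2$ be a union of $N$ squares from a grid of mesh $\delta$. We call these squares \emph{cells}. A \emph{horizontal strip} of a cell is a rectangle in it of full width, and a \emph{vertical strip} is one of full height.

\begin{definition}
A measure preserving bijection $\Phi$ of $\T^2$ is a \emph{baker's map of strength $\Lambda$} if it is the identity outside $\Omega$ and has the following property. Every cell is divided into finitely many horizontal strips of height at most $\delta/\Lambda$, and each of these is mapped onto a vertical strip of some cell by an affine map with diagonal linear part.

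We call $\Phi$ \emph{balanced} if every cell sends the fraction $1/N$ of its area into every cell. We call a function \emph{vertical} if it vanishes outside $\Omega$ and is independent of $x_2$ within each cell.
\end{definition}

A composition of baker's maps is a baker's map, and the strengths multiply.

\begin{lemma}\label{lmaMixing}
Let $\Phi$ be a balanced baker's map of strength $\Lambda\geq2$.
\begin{enumerate}
\item[(a)] If $h$ is vertical with mean zero and $k\geq0$, then $h\circ\Phi^{-k-1}$ is vertical. Moreover, every cell is divided into vertical strips of width at most $\Lambda^{-k}$ on each of which $h\circ\Phi^{-k-1}$ has mean zero.
\item[(b)] If $f\in H^1$ has mean zero and vanishes outside $\Omega$, then for $n\geq1$
\[
\norm{f\circ\Phi^{-n}}_{H^{-1}}\leq (n+1)\Lambda^{2-n}\norm f_{H^1}.
\]
\end{enumerate}
\end{lemma}

Our elementary move is the \emph{turn} of a parallelogram $P$. This map is the identity outside $P$. On $P$ it is the counterclockwise rotation of a square by a right angle, conjugated by an orientation preserving affine map.

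\begin{lemma}\label{lmaTurn}
The turn of the unit square in $\R^2$ is realized by applying in succession finitely many steady, bounded, compactly supported, divergence free $H^1$ fields.
\end{lemma}

We use this in the following form. Let $\det L=1$, let $P$ be a small multiple of $L[0,1]^2$, and take any collection of tiles, of total area $a$, from the lattice tiling by translates of $P$. Conjugate the fields of Lemma~\ref{lmaTurn} to each tile. Sort the tiles into a bounded number of classes within which the supports are disjoint, and treat the tiles of each class simultaneously. This turns all the tiles by a field $w$ that is supported within distance $C\diam P$ of them and satisfies
\begin{equation}\label{eqTiles}
\int\norm{L^{-1}(\grad w)L}_{L^2}\,dt\leq Ca^{1/2},\qquad \int\norm w_{L^2}\,dt\leq C_L\diam P .
\end{equation}
In particular the cost is at most $C\norm L^2a^{1/2}$.

Two adjacent tiles are exchanged by turning their union twice and then turning each of them twice. Hence every permutation of finitely many tiles by translations is also realizable.

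For an integer $M\geq2$, define $B_M$ as follows. Cut each cell of $\Omega$ into $M$ equal horizontal strips, turn every strip, and then turn every cell. On each strip the linear part of $B_M$ is $-\diag(1/M,M)$. Thus $B_M$ is a baker's map of strength $M$ that preserves each cell. By \eqref{eqTiles} it is realizable at cost $CM$. The next lemma lowers this to the value suggested by \eqref{eqStrain}.

\begin{lemma}\label{lmaBaker}
Let $\Omega$ be a finite union of dyadic squares, and let $M\geq2$. For all sufficiently small dyadic $\delta$, the map $B_M$ is realizable at cost $(2\log M+C)\,m(\Omega)^{1/2}$.
\end{lemma}

Its proof rests on the existence of flows that stretch with almost no loss. For a unit vector $\xi$, let $D_\xi(t)$ be the symmetric matrix with eigenvalue $e^{-2t}$ on $\xi$ and eigenvalue $e^{2t}$ on $\xi^\perp$.

\begin{lemma}\label{lmaStretch}
Let $\Omega\subseteq\T^2$ be open and nonempty, and let $\ell,\eta>0$. There exist a smooth divergence free field $v$ on $[0,\ell]$, compactly supported in $\Omega$ and with flow $\Psi_t$, an open set $G\subseteq\Omega$, and a locally constant unit vector field $\xi$ on $G$, such that for all $t\in[0,\ell]$
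\begin{gather*}
\norm{\grad v(t)}_{L^2}^2\leq4(1+\eta)\,m(\Omega),\qquad m(\Omega\setminus G)\leq\eta\,m(\Omega),\\
\norm{(\grad\Psi_t)^T\grad\Psi_t-D_\xi(t)}\leq\eta\quad\text{on }G .
\end{gather*}
\end{lemma}

We postpone the proofs of these lemmas and deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thmMain}(i)]
Let $\eps>0$. Choose a finite union of dyadic squares $\Omega\supseteq K$ with $m(\Omega)\leq m(K)+\eps$. Choose $M$ so large that the constant in Lemma~\ref{lmaBaker} is less than $\frac\eps2\log M$, and then choose $\delta$ as in that lemma.

Number the cells $1,\dots,N$ and cut each into $N$ equal vertical strips. Let $\Pi$ exchange, by translations, strip $i$ of cell $j$ with strip $j$ of cell $i$, for all $i$ and $j$. The map $\Pi\circ B_N$ is a balanced baker's map, and it is realizable at some finite cost $c_0$.

Since $B_M$ preserves cells, $\Phi=B_M^k\circ\Pi\circ B_N$ is a balanced baker's map of strength $\Lambda=M^k$. The cost $c_0$ does not depend on $k$. So for large $k$,
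\begin{equation}\label{eqPeriod}
\Phi\text{ is realizable at cost }(2+\eps)\,m(\Omega)^{1/2}\log\Lambda .
\end{equation}
Let $T$ be this cost divided by $F$. Produce $\Phi$ in time $T$ by an admissible field, and repeat periodically. If $\eps$ is small then $\log\Lambda>\gamma T$, and \eqref{eqDecay} follows from Lemma~\ref{lmaMixing}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(ii)]
It suffices to show that $\norm{\theta(t)}_{H^{-1}}\geq c\,e^{-\gamma t}$ for large $t$ and some $c>0$, since $\gamma$ can be decreased slightly. Choose $\eps,\lambda>0$ so that $E=\{\abs{\theta_0}>\lambda\}$ satisfies $F/(2m(E)^{1/2})\leq\gamma-4\eps$. Put $c_1=\eps\,m(E)/\gamma$. Fix $\beta>0$ with $2\beta\leq c_1/2$ and $\norm{\theta_0}_{L^2}\sqrt{2\beta}\leq\lambda c_1/8$.

Let $s_r$ be the largest eigenvalue of the symmetric part of $\grad u_r$. With the constant of \eqref{eqMaximal}, define
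\[
\sigma_t(x)=\int_0^ts_r(t',X_{t'}x)\,dt',\qquad g_t(x)=C\int_0^t\mathcal M\abs{\grad(u-u_r)}(t',X_{t'}x)\,dt' .
\]
By \eqref{eqCascade} we can fix $r$ so that $m(\{g_t>\eps t\})\leq\beta$ for all large $t$.

The second derivatives of $u_r$ are uniformly bounded. Hence there is $r_0>0$ such that, whenever the two trajectories are within distance $r_0$,
\[
\frac d{dt}\log\abs{X_tx-X_ty}\geq-\dot\sigma_t(x)-\eps-\dot g_t(x)-\dot g_t(y).
\]
Integrate this from the last time at which the distance was $r_0$, or from time $0$ if there is no such time. For all $x,y$ outside a null set we obtain
\begin{equation}\label{eqPairs}
\abs{X_tx-X_ty}\geq\min(\abs{x-y},r_0)\,e^{-\sigma_t(x)-\eps t-g_t(x)-g_t(y)} .
\end{equation}

By Lusin's theorem, there are $r_1\in(0,r_0]$ and a set of measure at least $1-\beta$ on which $\abs{x-y}<r_1$ implies $\abs{\theta_0(x)-\theta_0(y)}\leq\lambda$. Let $G$ be the part of this set on which $g_t\leq\eps t$, with the above null set removed. Then $m(G^c)\leq2\beta$.

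By \eqref{eqStrain}, the average of $\sigma_t$ over $E$ is at most $(\gamma-4\eps)t$. So $\sigma_t\leq(\gamma-3\eps)t$ on a subset of $E$ of measure at least $c_1$. After changing the sign of $\theta_0$ if needed, we find $A\subseteq G$ with $m(A)\geq c_1/4$ on which $\theta_0>\lambda$ and $\sigma_t\leq(\gamma-3\eps)t$.

Put $\rho=r_1e^{-\gamma t}$ and $\varphi=(1-\dist(\cdot,X_tA)/\rho)_+$. If $y\in G$ and $\varphi(X_ty)>0$, then \eqref{eqPairs} shows that $y$ is within $r_1$ of $A$, and so $\theta_0(y)\geq0$. Therefore
\[
\int\theta(t)\,\varphi\,dx\geq\lambda\,m(A)-\norm{\theta_0}_{L^2}\,m(G^c)^{1/2}\geq\frac{\lambda c_1}8 .
\]
Since $\norm{\grad\varphi}_{L^2}\leq1/\rho$, the claim follows.
\end{proof}

\begin{remark}
Mollifying an admissible field keeps it admissible, and the flow maps converge in measure \cite{DL}. The embedding $H^1\subset L^2$ is compact. So for each fixed $n$, the bound \eqref{eqDecay} holds with $2C_\gamma$ for some smooth admissible field, which depends on $n$ but not on $\theta_0$.
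\end{remark}

\section{Proofs of Lemmas}\label{sxnLemmas}

We begin with the stretching lemma.

\begin{proof}[Proof of Lemma~\ref{lmaStretch}]
Fix $\Omega$, and let $\eta(\ell)$ be the infimum of those $\eta$ for which the lemma holds. The zero field gives $\eta(\ell)\leq e^{2\ell}-1$. We will show that, with $\ell'=\frac12\log\cosh\ell$,
\begin{equation}\label{eqRecursion}
\eta(\ell)\leq9\cosh^2\ell\;\eta(\ell')\qquad\text{if }\eta(\ell')<1 .
\end{equation}
This suffices. Indeed $\ell'\leq\min(\ell/2,\ell^2/4)$, so the iterates $\ell_k$ of $\ell\mapsto\ell'$ tend to zero doubly exponentially. Starting from a large $k$ and applying \eqref{eqRecursion} $k$ times gives $\eta(\ell)\leq C_\ell\,9^k(e^{2\ell_k}-1)$, which tends to zero.

We first record the identities behind \eqref{eqRecursion}. For $0\leq t\leq\ell$ set
\[
a(t)=\frac{\cosh(2t-\ell)}{\cosh\ell},\qquad \tau(t)=-\tfrac12\log a(t),\qquad \sigma(t)=\frac{\sinh2t}{\cosh(2t-\ell)} .
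\]
Then $\tau(0)=\sigma(0)=0$, and
\[
0\leq\tau\leq\ell',\qquad 0\leq\sigma\leq2\sinh\ell,\qquad 0\leq\dot\sigma\leq2\cosh\ell .
\]
Differentiating gives $\dot\tau=-\tanh(2t-\ell)$ and $a\dot\sigma=2\sech(2t-\ell)$. Hence
\begin{equation}\label{eqSpeed}
4\dot\tau^2+a^2\dot\sigma^2=4 .
\end{equation}

Next let $S_\pm=I\pm\sigma\,\xi\otimes\xi^\perp$. In the basis $(\xi,\xi^\perp)$,
\begin{equation}\label{eqGeodesic}
S_\pm^TD_\xi(\tau)S_\pm=\begin{pmatrix}a&\pm a\sigma\\ \pm a\sigma&a\sigma^2+a^{-1}\end{pmatrix}=e^{2tJ_\pm},\qquad J_\pm=\begin{pmatrix}-\tanh\ell&\pm\sech\ell\\ \pm\sech\ell&\tanh\ell\end{pmatrix}.
\end{equation}
To check the second equality, note that $J_\pm$ has eigenvalues $1$ and $-1$, so $e^{2tJ_\pm}=I\cosh2t+J_\pm\sinh2t$. The two sides then have the same first row, and both are symmetric with determinant one. Thus the right side of \eqref{eqGeodesic} equals $D_{\xi_\pm}(t)$ for unit vectors $\xi_\pm$ that do not depend on $t$.

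Now let $v,\Psi,G,\xi$ satisfy the lemma with length $\ell'$ and error $\eta<1$. Choose finitely many disjoint small squares in $G$, on each of which $\xi$ is constant, that cover almost all of $G$. Choose a smooth function $0\leq\chi\leq1$, compactly supported in these squares, that equals $1$ on almost all of their union. Finally choose a smooth periodic function $g$ with $\abs{g''}\leq1$, such that $g''$ is locally equal to $1$ or to $-1$ on almost all of each period. Here ``almost all'' means up to a proportion that is small compared with $\eta$.

For small $\kappa>0$ let
\[
w=-\grad^\perp\Bigl(\kappa^2\chi(x)\,g(x\cdot\xi^\perp/\kappa)\Bigr),\qquad\text{where }\grad^\perp f=(\grad f)^\perp ,
\]
and let $W_\sigma$ be the flow of this steady field. Then
\[
\abs w=O(\kappa),\qquad \grad w=\chi\,g''\,\xi\otimes\xi^\perp+O(\kappa).
\]
Where $\chi\equiv1$, the field $w=\kappa g'\xi$ is an exact shear. Our new flow is
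\[
\widetilde\Psi_t=\Psi_{\tau(t)}\circ W_{\sigma(t)},\qquad0\leq t\leq\ell .
\]

Its velocity is $\tilde v=\dot\tau\,v(\tau)+\dot\sigma\,(\grad\Psi_\tau\,w)\circ\Psi_\tau^{-1}$. Write $A=\grad\Psi_\tau$. Then
\[
(\grad\tilde v)\circ\Psi_\tau=\dot\tau\,(\grad v)\circ\Psi_\tau+\dot\sigma\,\chi\,g''\,(A\xi)\otimes(A^{-T}\xi^\perp)+O(\kappa).
\]
Since $\det A=1$, the tensor product has norm $\abs{A\xi}^2$, and this is at most $a+\eta$ on $G$. The function $g''$ has mean zero and oscillates at scale $\kappa$. So the two main terms become orthogonal in $L^2$ as $\kappa\to0$, uniformly in $t$. Using \eqref{eqSpeed} and $a\leq1$, we get
\begin{align*}
\norm{\grad\tilde v(t)}_{L^2}^2&\leq\bigl(4(1+\eta)\dot\tau^2+(a+\eta)^2\dot\sigma^2\bigr)m(\Omega)+o(1)\\
&\leq4\bigl(1+\eta+3\eta\cosh^2\ell\bigr)m(\Omega)+o(1).
\end{align*}

Let $\widetilde G$ be the open set of points that lie at more than a small fixed distance from $\{\chi\neq1\}$, and near which $g''$ is identically $1$ or identically $-1$. With the above choices, $m(\Omega\setminus\widetilde G)\leq2\eta\,m(\Omega)$ for small $\kappa$.

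A point of $\widetilde G$ is moved by $W_\sigma$ a distance $O(\kappa)$ in the direction $\xi$. It therefore stays in its square, and $\grad W_\sigma=S_\pm$ there. By \eqref{eqGeodesic}, on $\widetilde G$ we have
\[
\norm{(\grad\widetilde\Psi_t)^T\grad\widetilde\Psi_t-D_{\xi_\pm}(t)}\leq\norm{S_\pm}^2\eta\leq9\eta\cosh^2\ell .
\]
This proves \eqref{eqRecursion}.
\end{proof}

The difficulty in Lemma~\ref{lmaTurn} is that an $H^1$ field cannot slip along the boundary of the square. We start from a cellular flow that turns all the squares of a checkerboard, and localize it by taking commutators. The cellular flow is that of \cite{YZ,EZ}; we include the verification that it lies in $H^1$.

\begin{proof}[Proof of Lemma~\ref{lmaTurn}]
Let $\mathcal G$ be the set of maps of $\R^2$ that can be realized as in the statement. It is a group, and it is invariant under conjugation by invertible affine maps.

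\emph{Step 1: the cellular flow.} On $(-1,1)^2$ put $p=1-x_1^2$ and $q=1-x_2^2$, and define
\[
h=\frac{pq}{(p+q)^{4/5}},\qquad \alpha(s)=m(\{h<s\}),\qquad \psi=\alpha\circ h .
\]
The function $h$ is increasing in $p$ and in $q$. Its only critical point is a nondegenerate maximum at the origin, and $\psi$ is smooth near this point by the Morse lemma.

Let $r$ be the distance to the nearest corner. Away from the origin,
\[
h\leq Cr^{6/5},\qquad C^{-1}r^{1/5}\leq\abs{\grad h}\leq Cr^{1/5},\qquad \abs{\grad^2h}\leq Cr^{-4/5}.
\]
The level curves are monotone graphs in each quadrant, so their length within distance $r$ of a corner is at most $Cr$. On $\{h=s\}$ we have $r\geq s^{5/6}/C$. For small $s$ the coarea formula now gives
\[
\alpha'(s)=\int_{h=s}\frac1{\abs{\grad h}}\leq C,\qquad \abs{\alpha''(s)}\leq C\int_{h=s}\frac{\abs{\grad^2h}}{\abs{\grad h}^3}\leq Cs^{-1/3}.
\]
Thus both terms of $\grad^2\psi=\alpha'\grad^2h+\alpha''\grad h\otimes\grad h$ lie in $L^2$. So $\psi$ is Lipschitz, belongs to $H^2$, and vanishes on the boundary.

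Every nonconstant orbit of $\grad^\perp\psi$ has period $\int_{h=s}\abs{\grad\psi}^{-1}=1$. By the fourfold symmetry, the time $\frac14$ map is a rotation by a right angle.

Now take any grid formed by horizontal and vertical lines. Transplant this flow affinely to each rectangle of the grid, with directions alternating as on a checkerboard. The resulting stream function vanishes on the grid lines. Its normal derivative along an edge depends only on the length of that edge, and not on the other side of the rectangle. So the normal derivatives match, and the stream function is locally in $H^2$.

Multiply it by a smooth cutoff that equals $1$ on a large box. The flow still preserves every rectangle, and its time $t$ maps belong to $\mathcal G$. On the rectangles inside the box, the time $\frac14$ map is a turn or an inverse turn, and the time $\frac12$ map is the reflection through the center.

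\emph{Step 2: a three-cycle.} Add to the grid $3\Z\times3\Z$ either the line $x_2=1$ or the line $x_2=2$, and use the same cutoff in both cases. The two fields agree outside the band $0<x_2<3$. Compose the time $\frac12$ map of the first with the inverse of the time $\frac12$ map of the second. The result is the identity outside the band. On $[0,3]^2$ it is $x_2\mapsto x_2+1\pmod3$.

Conjugate this by the time $\frac14$ map of the grid $3\Z\times3\Z$, compress vertically by a factor of $3$, and take the inverse if necessary. We obtain $A\in\mathcal G$ that is the identity outside the row $\R\times[0,1]$, and that permutes the three unit squares of $[0,3]\times[0,1]$ cyclically to the right by translations.

Let $B$ be the mirror image of $A$ in the diagonal. The row supporting $A$ meets the column supporting $B$ only in $Q=[0,1]^2$. So the commutator of $A$ and $B$ equals the commutator of their two three-cycles. This is a three-cycle of $Q$, its right neighbor and its upper neighbor. The lattice translates of this three-cycle generate all finitely supported even permutations of the lattice squares. Hence all of these, acting by translations, lie in $\mathcal G$.

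\emph{Step 3: a single turn.} Let $R$ be the time $\frac14$ map of the unit grid, cut off, with its direction chosen so that it turns $Q$. Let $\pi$ be a three-cycle of $Q$ and two squares outside the support of the cutoff. Then $\pi R\pi^{-1}$ agrees with $R$, except that it turns $\pi(Q)$ in place of $Q$. So $R\,(\pi R\pi^{-1})^{-1}$ rotates $Q$ by $90^\circ$, rotates $\pi(Q)$ by $-90^\circ$, and fixes everything else.

Conjugating by even permutations, we can do the same for any ordered pair of lattice squares. In a $2\times2$ block, pair each of three squares with the fourth. This rotates all four squares by $90^\circ$, since $-270^\circ$ is the same rotation.

To turn the whole block, it remains to permute these four squares cyclically. This is an even permutation of the sixteen squares of half the size, so it lies in $\mathcal G$ by scale invariance. Rescaling the block finishes the proof.
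\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmaBaker}]
Turning all the cells costs $Cm(\Omega)^{1/2}$ by \eqref{eqTiles}. It remains to turn the horizontal strips. Each strip is a translate of a multiple of $L[0,1]^2$, where $L=\diag(M^{1/2},M^{-1/2})$.

Apply Lemma~\ref{lmaStretch} to the interior of $\Omega$, with $\ell=\frac12\log M$ and $\eta=M^{-2}$. We obtain a smooth map $\Psi_\ell$, realizable at cost $(\log M+1)\,m(\Omega)^{1/2}$, such that
\begin{equation}\label{eqContract}
\abs{\grad\Psi_\ell\,\xi}\leq2M^{-1/2}\quad\text{and}\quad\norm{\grad\Psi_\ell}\leq2M^{1/2}\qquad\text{on }G .
\end{equation}

We next align the contracting direction with $e_1$. Choose finitely many disjoint open squares in $G$, on each of which $\xi$ is constant, that cover $\Omega$ up to measure $2\eta\,m(\Omega)$. In each of these squares we proceed as follows.
\begin{itemize}
\item If the line of $\xi$ makes an angle of at least $\pi/4$ with the horizontal, we tile by tiny rhombi with sides parallel to $e_1$ and $\xi$, and turn them.
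\item Otherwise we first turn tiny squares, which sends $e_1$ to $e_2$, and then turn tiny rhombi with sides parallel to $e_2$ and $\xi$.
\end{itemize}
We only turn tiles whose fields are supported inside the square in question. By \eqref{eqTiles}, the resulting map $\Theta$ is realizable at cost $Cm(\Omega)^{1/2}$.

If the tiles are small enough, there is an open set $G'\subseteq\Omega$ with $m(\Omega\setminus G')\leq3\eta\,m(\Omega)$ on which $\Theta$ is locally affine and injective, and on which
\[
\Theta(G')\subseteq G,\qquad\norm{\grad\Theta}\leq C,\qquad\grad\Theta\,e_1=\pm\,\xi\circ\Theta .
\]
Put $\Psi=\Psi_\ell\circ\Theta$. This is a measure preserving bijection, and it restricts to a smooth diffeomorphism of $G'$ onto its image. By \eqref{eqContract}, and since all determinants equal one,
\begin{equation}\label{eqSquare}
\norm{(\grad\Psi)L}=\norm{((\grad\Psi)L)^{-1}}\leq C\qquad\text{on }G' .
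\end{equation}
That is, $\Psi$ makes the small strips in $G'$ roughly square.

Fix a compact set $G''\subset G'$ with $m(\Omega\setminus G'')\leq4\eta\,m(\Omega)$, and call a cell \emph{good} if it meets $G''$. Let $W$ be the map that turns all the strips in the good cells, and let $w$ be the field from \eqref{eqTiles} that realizes it. For all small $\delta$, the field $w$ is supported in one fixed compact subset of $G'$.

Consider $\tilde w=(\grad\Psi\,w)\circ\Psi^{-1}$, extended by zero outside $\Psi(G')$. It is a divergence free $H^1$ field, and it realizes $\Psi W\Psi^{-1}$. By \eqref{eqSquare},
\[
\abs{\grad\tilde w}\circ\Psi\leq C\abs{L^{-1}(\grad w)L}+C_\Psi\abs w .
\]
By \eqref{eqTiles}, the cost of $\tilde w$ is at most $Cm(\Omega)^{1/2}+O(\delta)$.

Now apply $\Psi$, then $\Psi W\Psi^{-1}$, and then $\Psi^{-1}$. The composition is exactly $W$. For small $\delta$ the total cost is at most $(2\log M+C)\,m(\Omega)^{1/2}$.

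The remaining cells have total area at most $4\eta\,m(\Omega)$. We turn their strips directly. By \eqref{eqTiles} this costs at most $CM(\eta\,m(\Omega))^{1/2}=Cm(\Omega)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmaMixing}]
Let $h$ be vertical. The mean of $h$ over a horizontal strip equals its mean over the cell containing that strip. The map $\Phi$ carries the strip onto a vertical strip, on which $h\circ\Phi^{-1}$ is a horizontally compressed, possibly reflected, copy of $h$ on that cell. So $h\circ\Phi^{-1}$ is vertical.

Since $\Phi$ is balanced, the mean of $h\circ\Phi^{-1}$ over each cell equals the mean of $h$ over $\Omega$. This proves (a) for $k=0$. Each further application of $\Phi$ compresses the strips of mean zero by a factor of at least $\Lambda$, and (a) follows.

For (b), let $E_jf$ be the average of $f$ along the vertical segments that cross the horizontal strips of the baker's map $\Phi^j$. For $j=0$ the strips are the cells. These strips are nested and have height at most $\Lambda^{-j}$. By Poincar\'e's inequality,
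\[
\norm{f-E_jf}_{L^2}\leq\Lambda^{-j}\norm f_{H^1}.
\]
Put $d_0=E_0f$ and $d_j=E_jf-E_{j-1}f$. Then $d_j$ has mean zero, $\norm{d_j}_{L^2}\leq\Lambda^{1-j}\norm f_{H^1}$, and $d_j\circ\Phi^{-j}$ is vertical.

Let $j<n$. By (a), the function $d_j\circ\Phi^{-n}$ has mean zero on each member of a family of horizontal segments that partition $\Omega$ and have length at most $\Lambda^{j+1-n}$. Poincar\'e's inequality on these segments and duality give
\[
\norm{d_j\circ\Phi^{-n}}_{H^{-1}}\leq\Lambda^{j+1-n}\norm{d_j}_{L^2}\leq\Lambda^{2-n}\norm f_{H^1}.
\]
Sum over $j<n$, and bound the remainder $f-E_{n-1}f$ by its $L^2$ norm.
\end{proof}

\section{The Cost of Scrambling}\label{sxnScramble}

The lower bound in Theorem~\ref{thmScramble} follows the proof of Ruelle's inequality \cite{Ruelle}, which was extended to Sobolev flows in \cite{BCJ}. The difference here is that we cannot let the resolution tend to zero for a fixed flow. We use instead that a field of bounded enstrophy is nearly linear at most scales.

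Let $x$ be uniformly distributed on $\T^2$. For dyadic $r$, let $[x]_r$ be the dyadic square of side $r$ containing $x$. For a measure preserving map $X$, define the conditional entropy
\[
h_r(X)=H\bigl([X(x)]_r\bigm|[x]_r\bigr).
\]
The chain rule for entropy gives $h_r(X\circ Y)\leq h_r(X)+h_r(Y)$.

\begin{lemma}\label{lmaEntropy}
For every $\ell\geq1$ there is a number $N_\ell$ with the following property. If $X$ is realized by a smooth field of cost at most $\ell$, then the average of $h_r(X)$ over any set of at least $N_\ell$ dyadic scales is at most $\ell/2+C$.
\end{lemma}

\begin{proof}
Let $u$ be the field, on the time interval $[0,1]$, and set
\[
\beta_r=\int_0^1\Bigl(r^{-1}\norm{u-u_r}_{L^2}+r\norm{\grad^2u_r}_{L^2}\Bigr)dt .
\]
By Plancherel's theorem and Minkowski's inequality, $\sum_r\beta_r^2\leq C\ell^2$, where the sum is over dyadic $r$.

Fix $r$. Given $x$, choose $y$ uniformly in $[x]_r$. Then $y$ is also uniform on $\T^2$, and $h_r(X)=H([X(y)]_r\mid x)$. Lift the flow to the plane and put $z_t=X_ty-X_tx$. Let $A_t$ solve
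\[
\dot A_t=\grad u_r(t,X_tx)\,A_t,\qquad A_0=I .
\]
By \eqref{eqStrain}, we have $\E\log\norm{A_1}\leq\ell/2$.

The ellipse $X(x)+A_1B(0,2r)$ is determined by $x$ and meets at most $C\norm{A_1}$ dyadic squares. Let $d$ be its distance from $X(y)$. Given $x$, we can describe $[X(y)]_r$ by naming one of these squares and a displacement $k\in\Z^2$ with $\abs k\leq C(1+d/r)$. Assign equal weights to the squares, and weights proportional to $(1+\abs k)^{-3}$ to the displacements. Gibbs' inequality then gives
\begin{equation}\label{eqCode}
h_r(X)\leq\frac\ell2+C+3\,\E\log\Bigl(1+\frac dr\Bigr).
\end{equation}

Put $R=3e^{\ell^3}$, and consider the event on which
\begin{gather*}
\int_0^1\abs{\grad u_r}(X_tx)\,dt\leq\ell^3,\\
\int_0^1\Bigl(\abs{u-u_r}(X_tx)+\abs{u-u_r}(X_ty)+R^2r^2\sup_{B(X_tx,Rr)}\abs{\grad^2u_r}\Bigr)dt<e^{-\ell^3}r .
\end{gather*}
On this event $\abs{A_tz_0}\leq2e^{\ell^3}r$. As long as $\abs{z_t}\leq Rr$, Taylor's formula and Gronwall's inequality give $\abs{z_t-A_tz_0}<r$. By continuity this persists up to $t=1$. Thus $d\leq r$ on the event.

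Since $u_r$ has frequencies at most $1/r$, the supremum above is bounded by $C_\ell\,\mathcal M\abs{\grad^2u_r}(X_tx)$. Markov's inequality now shows that the event fails with probability at most $\ell^{-2}+C_\ell\beta_r$.

In all cases $d\leq\abs{z_1}$. Integrating \eqref{eqMaximal} along the two trajectories shows that $\log(1+\abs{z_1}/r)$ has $L^2$ norm at most $C\ell$. By the Cauchy--Schwarz inequality, \eqref{eqCode} becomes
\[
h_r(X)\leq\frac\ell2+C+C\ell\,\bigl(\ell^{-2}+C_\ell\beta_r\bigr)^{1/2}\leq\frac\ell2+C+C_\ell\beta_r^{1/2}.
\]
The average of $\beta_r^{1/2}$ over $N$ scales is at most $C\ell^{1/2}N^{-1/4}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmScramble}]
Suppose that $X$ scrambles the $n\times n$ grid and is realized by a smooth field of cost $c$. For $r\geq1/n$, a square of side $r$ is covered by at most $9r^2n^2$ squares of the grid. So every value of $[X(x)]_r$ has conditional probability at most $Cr^2$ given $[x]_r$. Hence $h_r(X)\geq2\log(1/r)-C$.

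Fix $\ell\geq1$ and $\eps>0$. Write $X$ as a composition of at most $c/\ell+1$ maps, each of cost at most $\ell$. Apply Lemma~\ref{lmaEntropy} to each of them, averaging over the dyadic $r\in[n^{-1},n^{\eps-1}]$. For large $n$ we obtain
\[
2(1-\eps)\log n-C\leq\Bigl(\frac c\ell+1\Bigr)\Bigl(\frac\ell2+C\Bigr).
\]
Let $n\to\infty$, and then let $\ell\to\infty$ and $\eps\to0$. This gives $\liminf\mathcal C(n)/\log n\geq4$.

For the upper bound take the map $\Phi$ of \eqref{eqPeriod} with $\Omega=\T^2$. Let $j$ be the least integer with $\Lambda^{-j}\leq1/(10n)$, and let $Q,Q'$ be squares of the grid.

Among the vertical segments that cross the horizontal strips of $\Phi^j$, take those that meet $Q$, and call their union $Q^+$. Then $m(Q^+)\leq1.2\,m(Q)$, and the indicator function of $\Phi^j(Q^+)$ is vertical. Subtract its mean and apply Lemma~\ref{lmaMixing}(a). We obtain a partition of the torus into horizontal segments of length at most $\Lambda^{-j}$, of which $\Phi^{2j+1}(Q^+)$ occupies exactly the fraction $m(Q^+)$. The segments that meet $Q'$ have total area at most $1.2\,m(Q')$. Therefore
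\[
m\bigl(\Phi^{2j+1}(Q)\cap Q'\bigr)\leq1.44\,m(Q)\,m(Q').
\]

The cost of $\Phi^{2j+1}$ is at most $(2j+1)(2+\eps)\log\Lambda\leq(4+2\eps)\log n+C_\eps$. Mollifying the field does not increase its cost, and the flow maps converge in measure \cite{DL}. So a sufficiently fine mollification still scrambles the grid.
\end{proof}

\section{A Scaling Argument and Flows with a Cascade}\label{sxnScaling}

In two dimensions it takes little enstrophy to drag a very small blob through the fluid. This is the mechanism behind Stokes' paradox. A flow that is allowed to refine its scales can use it at every stage of a self-similar scheme like those of \cite{ACM,YZ}.

\begin{proposition}\label{ppnDilute}
Let $Q_a$ be the square of side $a$ at the center of the unit square, and let $\theta_0=a^{-2}\mathbf 1_{Q_a}-1$. There is an absolute constant $c>0$ such that, for all small $a$, some admissible field gives
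\[
\norm{\theta(t)}_{H^{-1}}\leq2\norm{\theta_0}_{L^2}\exp\bigl(-cF\abs{\log a}^{1/2}\,t\bigr)\qquad\text{for all }t\geq0 .
\]
\end{proposition}

Since $\theta_0$ vanishes nowhere, Theorem~\ref{thmMain}(ii) is false without the hypothesis \eqref{eqCascade}.

\begin{proof}
Cut $Q_a$ into four quarters. A fixed permutation of tiles of side $a/2$ moves their centers to $(\pm R,\pm R)$, relative to the center of $Q_a$, with $R=17a/4$. By Lemma~\ref{lmaTurn} and scaling, this costs $Ca$, and the field is supported within distance $Ca$ of $Q_a$.

Now increase $R$ to $1/4$ at unit speed. Let $b$ be the velocity of one of the quarters, and let $y$ denote position relative to its center. We move this quarter with the stream function
\[
-(b^\perp\cdot y)\;\chi\Bigl(\frac{\log(\abs y/a)}{\log(R/2a)}\Bigr),
\]
where $\chi$ is smooth, equals $1$ on $(-\infty,0]$, and vanishes on $[1,\infty)$. This field translates the quarter rigidly and is supported in $\{\abs y\leq R/2\}$. The four supports are disjoint and lie inside the unit square.

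The gradient of each field vanishes for $\abs y<a$. Elsewhere it is bounded by $C/(\abs y\log(R/2a))$. So its $L^2$ norm is at most $C(\log(R/2a))^{-1/2}$. Integrating in $R$, we find that the two moves together cost at most $C\abs{\log a}^{-1/2}$.

The scalar now consists of four half size copies of $\theta_0$. In stage $j+1$ we use the field $2^{-j}u(t,2^jx)$, where $u$ is the field just constructed. Its cost is the same as that of $u$. From the end of stage $j$ onward, the scalar has mean zero on every square of side $2^{-j}$ containing one of the copies, and so $\norm{\theta}_{H^{-1}}\leq2^{-j}\norm{\theta_0}_{L^2}$. Running each stage in time $C\abs{\log a}^{-1/2}/F$ proves the claim.
\end{proof}

\end{document}
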